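\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{\Large\textbf{The ground state of the open XXZ chain at $\boldsymbol{\Delta=-1/2}$\\ by induction on the length}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Hagendorf and Li\'enardy's formula for the ground-state eigenvalue of the open XXZ chain with anisotropy $\Delta=-\frac12$ and a one-parameter family of diagonal boundary fields. Two open chains, with $N$ and $N-1$ sites, are shown to have the same ground-state eigenvalue in suitable sectors. This identity is obtained near $\Delta=0$ from the coordinate Bethe ansatz, and extended to all real $\Delta$ by analyticity. At $\Delta=-\frac12$, a spin reversal turns it into a recurrence in $N$. The polynomiality, integrality and parity of the ground-state vector are recovered as by-products.
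\end{abstract}

\section{Introduction}
\label{sec:Intro}

The subject of this article is the open XXZ chain with $N\geqslant 1$ sites and the Hamiltonian
\begin{equation}
  \label{eqn:XXZ}
  H = -\frac12\sum_{i=1}^{N-1}\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\Delta\sigma_i^z\sigma_{i+1}^z\right)+p\sigma_1^z+\bar p\sigma_N^z,
\end{equation}
where $\sigma_i^x,\sigma_i^y,\sigma_i^z$ denote the Pauli matrices on the $i$-th factor of $(\mathbb C^2)^{\otimes N}$. Given a non-zero complex number $x$, we choose
\begin{equation}
  \label{eqn:Parameters}
  \Delta=-\frac12,\quad p=\frac12\left(\frac12-x\right),\quad \bar p=\frac12\left(\frac12-\frac1x\right).
\end{equation}
The spectrum then contains an eigenvalue $E_0$ that is an affine function of $N$. It has been approached from several directions. First, for $x=\ee^{\i\pi/3}$ the chain is quantum-group invariant \cite{pasquier:90}, and Fridkin, Stroganov and Zagier solved the corresponding Baxter equation \cite{fridkin:00}. Second, for $x=1$ the chain is supersymmetric, and its ground state can be found by a cohomology computation \cite{yang:04,hagendorf:17}. Third, for general $x$, Nichols, Rittenberg and de Gier \cite{nichols:05} matched its Bethe equations with those of a stochastic loop model \cite{degier:04}. This predicts $E_0$, provided that the Bethe ansatz accounts for both spectra.

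Hagendorf and Li\'enardy \cite{hagendorf:21} proved the prediction, and showed that $E_0$ is a ground-state eigenvalue for $x>0$. They solve the boundary quantum Knizhnik-Zamolodchikov equations by multiple contour integrals, show that the solution is an eigenvector of an inhomogeneous transfer matrix, and take a homogeneous limit. The ground-state property is then deduced from the supersymmetric case. The later articles \cite{hagendorf:22,lienardy:25} rest on the same construction.

We give a proof that uses only the Hamiltonian. We show that a chain with $N$ sites and a chain with $N-1$ sites have the same ground-state eigenvalue for every real $\Delta$. Both eigenvalues are analytic in $\Delta$, so it is enough to compare them near the free-fermion point $\Delta=0$. There, a single Bethe wave function yields both ground states. For $\Delta=-\frac12$, reversing the spins of the shorter chain brings it back to the family \eqref{eqn:Parameters}, and $E_0$ follows by induction. The only results that we quote are the Perron-Frobenius theorem, the implicit function theorem and the identity theorem for analytic functions.

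Several ingredients have a history. The wave function is that of Gaudin \cite{gaudin:71} and of Alcaraz, Barber, Batchelor, Baxter and Quispel \cite{alcaraz:87}. Energy levels that do not depend on a boundary parameter were observed in \cite{grimm:90}, and coincidences between the spectra of chains whose lengths differ by one are discussed in \cite{yang:04,degier:05}. The identification of a Bethe vector with the ground state by continuation from $\Delta=0$ is due to Yang and Yang \cite{yang:66}; versions based on analyticity appear in \cite{gangloff:19,duminil:20}. The use of spin reversal is suggested by a relation between consecutive lengths that is derived from the contour integrals in \cite[Section~5.2]{hagendorf:21}. The point of our argument is to continue an identity between two eigenvalues, and then to iterate it. We never need the Bethe roots at $\Delta=-\frac12$, nor any statement about completeness.

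The plan is the following. \Cref{sec:GS} contains the statements. In \cref{sec:TwoChains}, we compare the two chains for arbitrary anisotropy. We specialise to $\Delta=-\frac12$ and prove the theorems in \cref{sec:Combinatorial}, and close with a few remarks in \cref{sec:Conclusion}.

\section{The ground state}
\label{sec:GS}

In this section, we introduce a labelling of the spin configurations and then state the results.

\subsection{Notations}

For $L\geqslant 1$ and $0\leqslant m\leqslant L$, let $\mathcal C_{L,m}$ be the set of integer sequences $a=(a_1,\dots,a_m)$ with $1\leqslant a_1<\dots<a_m\leqslant L$. Such a sequence labels the canonical basis vector of $(\mathbb C^2)^{\otimes L}$ whose down spins are at the sites $a_1,\dots,a_m$. These basis vectors span the \textit{sector with $m$ down spins}, whose magnetisation is $L/2-m$. We identify the vectors of this sector with the functions on $\mathcal C_{L,m}$. The Hamiltonian preserves each sector, and we set
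\begin{equation}
  n=\lfloor N/2\rfloor.
\end{equation}
We write $d_i=\frac12(1-\sigma_i^z)$ for the projector onto a down spin at site $i$. The spin-reversal operator $\mathcal R$ flips every spin, and the parity operator $\mathcal P$ reverses the order of the sites.

\subsection{Main results}

\subsubsection*{The eigenvalue}

Our main goal is a new proof of the following result, which is Theorem~1 of \cite{hagendorf:21}.

\begin{theorem}[Ground-state eigenvalue]
  \label{thm:Eigenvalue}
  For all $N\geqslant 1$ and all complex $x\neq 0$, the number
  \begin{equation}
    E_0=-\frac{3N-1}{4}-\frac{(1-x)^2}{2x}
  \end{equation}
  is an eigenvalue of the Hamiltonian \eqref{eqn:XXZ}, \eqref{eqn:Parameters} in the sector with $n$ down spins. If $x>0$, then it is the lowest eigenvalue in this sector and has multiplicity one there.
\end{theorem}

The proof consists of \cref{sec:TwoChains,sec:Eigenvalue}.

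\subsubsection*{The eigenvector}

For $x>0$, we shall see that the eigenvector can be chosen with positive components. We denote it by $|\psi_N(x)\rangle$, with the normalisation $(\psi_N)_{1,\dots,n}=1$. With little extra work, we also obtain Theorems~2 and~3 of \cite{hagendorf:21}.

\begin{theorem}[Polynomiality and parity]
  \label{thm:Vector}
  Every component $(\psi_N)_a$ belongs to $\mathbb Z[x]$. If $0\leqslant\ell\leqslant n$ and $a_k=k$ for all $k\leqslant\ell$, then its degree does not exceed $n-\ell$. Furthermore, $\mathcal P|\psi_N(x)\rangle=x^n|\psi_N(x^{-1})\rangle$.
\end{theorem}

We derive this theorem in \cref{sec:Components} from a recurrence for the vector.

\section{Two chains with a common eigenvalue}
\label{sec:TwoChains}

In this section, the anisotropy $\Delta=-\tau/2$ is an arbitrary real number. We state the identity between the two chains in \cref{sec:PF}, construct the wave function in \cref{sec:Bethe}, and prove the identity in \cref{sec:Continuation}.

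\subsection{The largest eigenvalue}
\label{sec:PF}

For real $\tau,x,y$, we define on $(\mathbb C^2)^{\otimes L}$ the operator
\begin{equation}
  \label{eqn:DefG}
  G_L(x,y)=\frac12\sum_{i=1}^{L-1}\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y\right)+\tau\left(\sum_{i=1}^Ld_i-\sum_{i=1}^{L-1}d_id_{i+1}\right)-xd_1-yd_L.
\end{equation}
The first sum exchanges neighbouring opposite spins with amplitude one, and the other terms are diagonal. Up to a constant, $-G_L(x,y)$ is an open XXZ Hamiltonian with $\Delta=-\tau/2$. Let $\lambda_{L,m}(x,y)$ be the largest eigenvalue of $G_L(x,y)$ in the sector with $m$ down spins. The dependence on $\tau$ is left implicit.

\begin{lemma}
  \label{lem:PF}
  In the sector with $m$ down spins, $\lambda_{L,m}(x,y)$ is a simple eigenvalue and has an eigenvector with positive components. No other eigenvalue has a non-negative eigenvector. For fixed $x,y$, this eigenvalue and the ratios of the components of its eigenvector are real-analytic functions of $\tau\in\mathbb R$.
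\end{lemma}
\begin{proof}
The matrix $G$ of \eqref{eqn:DefG} in this sector is real and symmetric. Adding a large multiple of the identity makes it non-negative. It is irreducible, since exchanges of neighbouring spins connect all configurations. By the Perron-Frobenius theorem \cite[Chapter~8]{meyer:00}, the largest eigenvalue $\lambda$ is simple and has a positive eigenvector. A non-negative eigenvector cannot be orthogonal to this one, and so belongs to $\lambda$.

The eigenvalue $\lambda$ is continuous in $\tau$ and is a simple root of the characteristic polynomial. Hence, it is analytic by the implicit function theorem. Finally, each column of the adjugate of $\lambda-G$ is analytic in $\tau$, and is a non-zero multiple of the positive eigenvector.
\end{proof}

The rest of this section is devoted to the following identity.

\begin{proposition}
  \label{prop:Identity}
  Let $1\leqslant m\leqslant N/2$ and $x>0$. For all real $\tau$, we have
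  \begin{equation}
    \label{eqn:Identity}
    \lambda_{N,m}(x,x^{-1})=\lambda_{N-1,m}(0,0).
  \end{equation}
\end{proposition}

\subsection{The wave function}
\label{sec:Bethe}

The next two lemmas are the coordinate Bethe ansatz of \cite{alcaraz:87}, in the form that we need. We write $e_1,\dots,e_m$ for the unit vectors of $\mathbb Z^m$. Dots stand for arbitrary integer arguments, which are the same in all terms of an equation.

\begin{lemma}
  \label{lem:Conditions}
  Suppose that $f:\mathbb Z^m\to\mathbb C$ satisfies, for all $a\in\mathbb Z^m$ and $c\in\mathbb Z$,
  \begin{gather}
    \label{eqn:Bulk}
    \sum_{k=1}^m\bigl(f(a-e_k)+\tau f(a)+f(a+e_k)\bigr)=\Lambda f(a),\\
    \label{eqn:Contact}
    f(\dots,c,c,\dots)+\tau f(\dots,c,c+1,\dots)+f(\dots,c+1,c+1,\dots)=0,\\
    \label{eqn:Boundary}
    f(0,\dots)+xf(1,\dots)=0,\qquad f(\dots,L+1)+yf(\dots,L)=0.
  \end{gather}
  Then its restriction to $\mathcal C_{L,m}$ obeys $G_L(x,y)f=\Lambda f$.
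\end{lemma}
\begin{proof}
Let $a\in\mathcal C_{L,m}$, and consider the terms of \eqref{eqn:Bulk} whose argument is not in $\mathcal C_{L,m}$. Each pair of adjacent down spins produces two of them, which add up to $-\tau f(a)$ by \eqref{eqn:Contact}. By \eqref{eqn:Boundary}, a down spin at site $1$ produces $-xf(a)$, and a down spin at site $L$ produces $-yf(a)$. Hence, the left-hand side of \eqref{eqn:Bulk} equals $(G_L(x,y)f)(a)$.
\end{proof}

To solve these equations, we use the function
\begin{equation}
  S(v,w)=\left(1+\frac{\tau}{v+w}\right)\left(1+\frac{\tau}{v^{-1}+w}\right).
\end{equation}
It satisfies $S(v^{-1},w)=S(v,w)$. Moreover, its second factor equals $(1+\tau v+vw)/(1+vw)$, so that $S(v,w)(1+\tau w+vw)$ is symmetric in $v$ and $w$.

Let $u_1,\dots,u_m$ be non-zero complex numbers with $u_i\neq-u_j^{\pm1}$ for $i\neq j$. For $x\geqslant 0$, we define
\begin{equation}
  \label{eqn:DefF}
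  f_x(a)=\sum_{\rho,\eta}\operatorname{sgn}(\rho)\,\eta_1\cdots\eta_m\prod_{1\leqslant i<j\leqslant m}S(v_i,v_j)\prod_{k=1}^m\left(1+xv_k^{-1}\right)v_k^{a_k},\qquad v_k=u_{\rho(k)}^{\eta_k}.
\end{equation}
Here, $\rho$ runs over the permutations of $\{1,\dots,m\}$, and $\eta$ over $\{1,-1\}^m$. Expanding the last product, we find
\begin{equation}
  \label{eqn:Shift}
  f_x(a)=\sum_{\epsilon\in\{0,1\}^m}x^{|\epsilon|}f_0(a-\epsilon),\qquad|\epsilon|=\epsilon_1+\dots+\epsilon_m.
\end{equation}

\begin{lemma}
  \label{lem:Bethe}
  Suppose that $u_1,\dots,u_m$ solve the Bethe equations
  \begin{equation}
    \label{eqn:Bethe}
    u_j^{N}\prod_{i\neq j}S(u_i,u_j)-u_j^{-N}\prod_{i\neq j}S(u_i,u_j^{-1})=0,\qquad j=1,\dots,m.
  \end{equation}
  Then, for every $x\geqslant 0$, the function $f_x$ satisfies \eqref{eqn:Bulk} with $\Lambda=\sum_{j=1}^m(u_j+\tau+u_j^{-1})$, the relation \eqref{eqn:Contact}, and
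  \begin{equation}
    \label{eqn:BoundaryF}
    f_x(0,\dots)+xf_x(1,\dots)=0,\qquad f_x(\dots,N)+xf_x(\dots,N+1)=0.
  \end{equation}
\end{lemma}
\begin{proof}
Each summand of \eqref{eqn:DefF} satisfies \eqref{eqn:Bulk}. In the three other relations, the summands cancel in pairs of opposite signs.

First, consider \eqref{eqn:Contact} at the positions $k,k+1$. Each summand contributes $S(v_k,v_{k+1})(1+\tau v_{k+1}+v_kv_{k+1})$ times an expression that is symmetric in $v_k,v_{k+1}$. Hence, the summands related by $v_k\leftrightarrow v_{k+1}$ cancel.

Second, in the left relation of \eqref{eqn:BoundaryF}, the variable $v_1$ enters only through
\begin{equation}
  (1+xv_1^{-1})(1+xv_1)\prod_{j>1}S(v_1,v_j).
\end{equation}
Hence, the summands related by $v_1\to v_1^{-1}$ cancel.

Third, in the right relation of \eqref{eqn:BoundaryF}, the variable $v_m$ enters only through
\begin{equation}
  (1+xv_m^{-1})(1+xv_m)\,v_m^N\prod_{i<m}S(v_i,v_m).
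\end{equation}
Since $S(v_i,v_m)=S(u_{\rho(i)},v_m)$, the Bethe equation with $j=\rho(m)$ shows that this expression is invariant under $v_m\to v_m^{-1}$. Hence, the corresponding summands cancel, too.
\end{proof}

Neither \eqref{eqn:Bethe} nor $\Lambda$ involves $x$. For $x>0$, the relations \eqref{eqn:BoundaryF} are the conditions \eqref{eqn:Boundary} with $L=N$ and $y=x^{-1}$. For $x=0$, they are these conditions with $L=N-1$ and $y=0$. Thus, every solution of the Bethe equations gives
\begin{equation}
  \label{eqn:TwoVectors}
  G_N(x,x^{-1})f_x=\Lambda f_x\quad\text{on }\mathcal C_{N,m},\qquad G_{N-1}(0,0)f_0=\Lambda f_0\quad\text{on }\mathcal C_{N-1,m}.
\end{equation}

\subsection{Continuation from the free-fermion point}
\label{sec:Continuation}

It remains to find a solution for small $\tau$ such that $\Lambda$ is the largest eigenvalue of both operators. We denote by $\mathcal D_{N,m}$ the set of integer sequences $b$ with $0\leqslant b_1\leqslant\dots\leqslant b_m\leqslant N$. For $a\in\mathcal C_{N,m}$, all the arguments $a-\epsilon$ in \eqref{eqn:Shift} belong to this set.

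\begin{proof}[Proof of Proposition~\ref{prop:Identity}]
We fix $x>0$ and proceed in three steps.

\medskip
\noindent\textit{Part 1: Bethe roots.} For $\tau=0$, we have $S=1$, and \eqref{eqn:Bethe} reads $u_j^N-u_j^{-N}=0$. We choose the solution
\begin{equation}
  u_j=\ee^{\i\pi j/N},\qquad j=1,\dots,m.
\end{equation}
For $i\neq j$, we have $|i\pm j|\leqslant 2m-1<N$, and therefore $u_i\neq-u_j^{\pm1}$. Hence, the left-hand sides of \eqref{eqn:Bethe} are holomorphic in $\tau,u_1,\dots,u_m$ near this point. At the point itself, their Jacobian matrix with respect to $u_1,\dots,u_m$ is diagonal, with the non-zero entries $2Nu_j^{N-1}$. By the implicit function theorem, the solution extends continuously to small $\tau$. So do $\Lambda$, $f_0$ and $f_x$.

\medskip
\noindent\textit{Part 2: Positivity at $\tau=0$.} At this point, the sum \eqref{eqn:DefF} for $f_0$ is a determinant. Let $\theta_k=\pi b_k/N$. Since $\sin(j\theta)/\sin\theta$ is a polynomial of degree $j-1$ in $\cos\theta$, the Vandermonde formula gives
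\begin{equation}
  f_0(b)=\det_{j,k=1}^m\bigl(2\i\sin(j\theta_k)\bigr)=\kappa\prod_{k=1}^m\sin\theta_k\prod_{1\leqslant k<l\leqslant m}(\cos\theta_k-\cos\theta_l),
\end{equation}
with a constant $\kappa\neq 0$. Thus, $f_0/\kappa$ is non-negative on $\mathcal D_{N,m}$ and positive at $(1,\dots,m)$. By \eqref{eqn:Shift}, $f_x/\kappa$ is non-negative on $\mathcal C_{N,m}$ and positive at $(1,\dots,m)$. It follows from \eqref{eqn:TwoVectors} and Lemma~\ref{lem:PF} that, for $\tau=0$,
\begin{equation}
  \label{eqn:Both}
  \lambda_{N,m}(x,x^{-1})=\Lambda=\lambda_{N-1,m}(0,0).
\end{equation}

\medskip
\noindent\textit{Part 3: Continuation.} For small real $\tau$, the two vectors in \eqref{eqn:TwoVectors} are still non-zero, so $\Lambda$ is an eigenvalue of both matrices. At $\tau=0$, it is strictly larger than their other eigenvalues. Since $\Lambda$ and the ordered eigenvalues are continuous in $\tau$, the equalities \eqref{eqn:Both} persist in an interval around $\tau=0$. By Lemma~\ref{lem:PF}, both sides of \eqref{eqn:Identity} are real-analytic on $\mathbb R$. They agree on an interval, and hence everywhere.
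\end{proof}

\section{The combinatorial point}
\label{sec:Combinatorial}

We now return to $\Delta=-\frac12$, which corresponds to $\tau=1$. We compute the eigenvalue in \cref{sec:Eigenvalue}, and study the eigenvector in \cref{sec:Components}.

\subsection{The ground-state eigenvalue}
\label{sec:Eigenvalue}

Conjugation by $\mathcal R$ preserves the first sum in \eqref{eqn:DefG} and replaces $d_i$ by $1-d_i$. This adds $1-d_1-d_L$ to the coefficient of $\tau$. Therefore,
\begin{equation}
  \label{eqn:Reversal}
  \mathcal R\,G_L(0,0)\,\mathcal R=G_L(\tau,\tau)+\tau.
\end{equation}
The pair $(\tau,\tau)$ is of the form $(x,x^{-1})$ with $x>0$ precisely when $\tau=1$. This is what singles out $\Delta=-\frac12$.

\begin{proof}[Proof of \cref{thm:Eigenvalue}]
Let $\tau=1$ and $x>0$. The substitution of $\sigma_i^z=1-2d_i$ into \eqref{eqn:XXZ} gives
\begin{equation}
  \label{eqn:HG}
  H=\frac{N-1}{4}+p+\bar p-G_N(x,x^{-1})=E_0+N-1-G_N(x,x^{-1}).
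\end{equation}
We show by induction on $N$ that $\lambda_{N,n}(x,x^{-1})=N-1$ for all $x>0$. For $N=1$, there is no down spin and the eigenvalue is zero. For $N\geqslant 2$, Proposition~\ref{prop:Identity} and \eqref{eqn:Reversal} yield
\begin{equation}
  \lambda_{N,n}(x,x^{-1})=\lambda_{N-1,n}(0,0)=\lambda_{N-1,N-1-n}(1,1)+1.
\end{equation}
Since $N-1-n=\lfloor(N-1)/2\rfloor$, the right-hand side equals $N-1$ by the induction hypothesis. By \eqref{eqn:HG} and Lemma~\ref{lem:PF}, $E_0$ is the lowest eigenvalue of $H$ in the sector with $n$ down spins, and it is simple.

Finally, the determinant of $H-E_0$ in this sector is a Laurent polynomial in $x$. It vanishes for all $x>0$, and hence for all complex $x\neq0$.
\end{proof}

\subsection{Components}
\label{sec:Components}

The relation \eqref{eqn:Shift} can be continued in $\tau$ as well. To this end, let $N\geqslant 2$. We extend any function $\varphi$ on $\mathcal C_{N-1,n}$ to $\mathcal D_{N,n}$ by two rules. If $b_1=0$ or $b_n=N$, then we set $\varphi(b)=0$. Every remaining sequence outside $\mathcal C_{N-1,n}$ has a leftmost pair of equal entries $c,c$, and we set
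\begin{equation}
  \label{eqn:Rule}
  \varphi(\dots,c,c,\dots)=-\tau\varphi(\dots,c-1,c,\dots)-\varphi(\dots,c-1,c-1,\dots).
\end{equation}
The sequences on the right-hand side lie in $\mathcal D_{N,n}$ and have a smaller sum. Hence, the extension is well defined, and its values are linear combinations of the original ones with coefficients in $\mathbb Z[\tau]$. By induction on $j$, the two rules imply
\begin{equation}
  \label{eqn:Vanishing}
  \varphi(0,\dots)=0,\qquad\varphi(1,2,\dots,j,j,\dots)=0\quad\text{for }1\leqslant j<n.
\end{equation}

\begin{proposition}
  \label{prop:Recurrence}
  Let $\varphi$ be the extension of $\mathcal R|\psi_{N-1}(1)\rangle$ with $\tau=1$. For $x>0$ and $a\in\mathcal C_{N,n}$, we have
  \begin{equation}
    \label{eqn:Recurrence}
    (\psi_N(x))_a=\sum_{\epsilon\in\{0,1\}^n}x^{|\epsilon|}\varphi(a-\epsilon).
  \end{equation}
  If $a_k=k$ for all $k\leqslant\ell$, then only the terms with $\epsilon_1=\dots=\epsilon_\ell=0$ contribute.
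\end{proposition}
\begin{proof}
For any real $\tau$, let $\varphi_\tau$ be the extension of the positive eigenvector of $G_{N-1}(0,0)$ with $n$ down spins and $\varphi_\tau(1,\dots,n)=1$. Let $g_\tau(a)$ be the right-hand side of \eqref{eqn:Recurrence}, with $\varphi$ replaced by $\varphi_\tau$. The claim about the contributing terms follows from \eqref{eqn:Vanishing}, by considering the first $k$ with $\epsilon_k=1$. In particular, $g_\tau(1,\dots,n)=1$.

For small $\tau$, the proof of Proposition~\ref{prop:Identity} shows that $\varphi_\tau=f_0/f_0(1,\dots,n)$ on $\mathcal C_{N-1,n}$. This equality extends to $\mathcal D_{N,n}$, because $f_0$ obeys both rules by Lemma~\ref{lem:Bethe}. From \eqref{eqn:Shift}, \eqref{eqn:TwoVectors} and \eqref{eqn:Both}, we obtain
\begin{equation}
  G_N(x,x^{-1})g_\tau=\lambda_{N,n}(x,x^{-1})g_\tau
\end{equation}
for small $\tau$. Both sides are analytic by Lemma~\ref{lem:PF}, so the equation holds for $\tau=1$. Hence, $g_1=|\psi_N(x)\rangle$.

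It remains to identify $\varphi_1$ on $\mathcal C_{N-1,n}$. By \eqref{eqn:Reversal} and Lemma~\ref{lem:PF}, $\mathcal R\varphi_1$ is a multiple of $|\psi_{N-1}(1)\rangle$. The factor is its component at $(1,\dots,N-1-n)$, namely $\varphi_1(N-n,\dots,N-1)$. Since $\mathcal P$ commutes with $G_{N-1}(0,0)$, it fixes the positive eigenvector. Therefore,
\begin{equation}
  \label{eqn:Packed}
  \varphi_1(N-n,\dots,N-1)=\varphi_1(1,\dots,n)=1,
\end{equation}
and $\varphi_1=\varphi$.
\end{proof}

For example, for $N=5$ we have $\varphi(1,2)=1$, $\varphi(1,3)=3$ and $\varphi(2,3)=2$, and the rules give $\varphi(2,2)=-1$. Thus, $(\psi_5)_{2,3}=2+2x+x^2$, in agreement with \cite{hagendorf:21}.

\begin{proof}[Proof of \cref{thm:Vector}]
The case $N=1$ is trivial. For $N\geqslant 2$, suppose that $|\psi_{N-1}(1)\rangle$ has integer components. Then $\varphi$ takes integer values, and Proposition~\ref{prop:Recurrence} shows that the components of $|\psi_N(x)\rangle$ lie in $\mathbb Z[x]$ and obey the degree bound. The first two claims follow by induction.

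Conjugation by $\mathcal P$ exchanges the two arguments of $G_N$. Since the largest eigenvalue is simple, we have $\mathcal P|\psi_N(x)\rangle=r(x)|\psi_N(x^{-1})\rangle$, where $r(x)$ is the polynomial $(\psi_N(x))_{N-n+1,\dots,N}$. The relation $\mathcal P^2=1$ gives $r(x)r(x^{-1})=1$, so $r$ is a monomial. By \eqref{eqn:Recurrence} and \eqref{eqn:Packed}, its coefficient of $x^n$ is one. Hence, $r(x)=x^n$.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have derived the ground-state eigenvalue of the chain \eqref{eqn:XXZ}, \eqref{eqn:Parameters} from two facts that hold for every real anisotropy: the identity \eqref{eqn:Identity} between chains of consecutive lengths, and the spin-reversal relation \eqref{eqn:Reversal}. At $\Delta=-\frac12$, they combine into an induction, which also constructs the ground-state vector over the integers.

The contour integrals of \cite{hagendorf:21} have further applications that we have not addressed, among them the determinant formulas for scalar products in Theorem~4 of that article and the relation to totally-symmetric alternating sign matrices \cite{lienardy:25}. It would be interesting to obtain these from the recurrence \eqref{eqn:Recurrence}. Another question, raised in \cite{hagendorf:21}, is whether $E_0$ is the lowest eigenvalue over all sectors for every $x>0$. By Proposition~\ref{prop:Identity} and \eqref{eqn:HG}, the lowest eigenvalue of $H-E_0$ in a sector with $m\leqslant N/2$ down spins does not depend on $x>0$. These sectors thus reduce to the case $x=1$ treated in \cite{hagendorf:17}, and only those of negative magnetisation remain.

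\end{document}
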